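\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NF}{\mathbf{NF}}
\newcommand{\NFU}{\mathbf{NFU}}
\newcommand{\TST}{\mathbf{TST}}
\newcommand{\TSTI}{\mathbf{TSTI}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\Count}{\mathbf{AxCount}}
\newcommand{\KPP}{\mathbf{KP}(\mathcal P)}
\newcommand{\GAC}{\mathbf{AC}_{\mathit{global}}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ZFCm}{\mathbf{ZFC}^-}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\prf}{\noindent\textbf{Proof}: }

\begin{document}

\title{New Foundations and the prime ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
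\maketitle

\begin{abstract}
Quine's New Foundations, $\NF$, refutes the axiom of choice, and it has not been
known whether it is compatible with the Boolean prime ideal theorem, or even with
a linear ordering of the universe. This paper shows that it is compatible with
both, and that adding them to $\NF$ yields no new $\Pi^1_4$ theorems of analysis.

The same conservation result holds over $\NF$ plus Rosser's axiom of counting and
over $\NF$ plus Forster's weaker axiom $\Count_{\le}$. The latter theory, as well
as its counterpart with urelements, is shown to have exactly the strength of
Zermelo set theory with the power set operation iterated to each ordinal below
$\varepsilon_0$.

The method is modelled on Rathjen's treatment of choice in Power Kripke-Platek set
theory. A proof is made to yield a bound on the iterations of power set that it
requires, in the case of $\Count_{\le}$ by ordinal analysis. The choice principle
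is interpreted below that bound and is then removed by constructibility along a
well-ordering. The interpretation rests on a short construction of models of
tangled type theory from homogeneous structures with the Ramsey property.
\\[2ex]
MSC Primary: 03E70, 03E25, 03F35 \quad Secondary: 03F15, 05D10
\end{abstract}

\section{Introduction}

In \cite{rathjen-choice} Rathjen showed that global choice does not add to the
strength of Power Kripke-Platek set theory, $\KPP$, although the usual passage to
an inner model is unavailable there. He treats one proof at a time. Ordinal analysis
confines the proof to an explicit level $V_\tau$ of the cumulative hierarchy, and on
that level choice can be interpreted. A simulation of $L[x]$ along a Hartogs
well-ordering, together with Shoenfield absoluteness, then eliminates choice from
proofs of $\Pi^1_4$ statements.

The present paper applies this plan to Quine's $\NF$ \cite{quine}. Here no inner
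model can satisfy choice, since $\NF$ refutes it \cite{specker53}. Holmes and Wilshaw
\cite{hw} have proved $\NF$ consistent. It has remained open whether the universe of
$\NF$ can be linearly ordered, and hence whether $\NF$ is consistent with the prime
ideal theorem (for background see \cite{forster} and \cite[\S9]{hw}). We answer both
questions affirmatively and show that these principles are conservative for
$\Pi^1_4$ statements. We do the same for two well-known extensions of $\NF$ by
counting axioms, and determine their strength. McKenzie \cite{mckenzie} had separated
the strengths of the corresponding extensions of Jensen's $\NFU$. For the weaker
axiom the exact answer turns out to be given by $\varepsilon_0$, with or without
urelements. The precise statement is Theorem \ref{main}.

Several other ideas are borrowed. The passage from tangled types to $\NF$ is due to
Holmes \cite{holmes95}, building on Specker \cite{specker62} and Jensen \cite{jensen}.
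From \cite{hw} we take the plan of realizing each type by the symmetric subsets of
each lower type, with permutations acting along descending paths of types. In place
of the litters and near-litters of \cite{hw} we use generic ordered graphs with unary
functions. This permits finite supports and makes a structural Ramsey theorem
applicable, and it makes the construction independent of the proofs in \cite{hw}.
The link between Ramsey properties, fixed points and prime ideals goes back to
Halpern \cite{halpern}, Blass \cite{blass} and Kechris, Pestov and Todorcevic \cite{kpt}.

Let us fix the two principles. We present a Boolean algebra by its partial ordering,
a set of Kuratowski pairs, and require $0\ne1$.
\begin{eqnarray*}
\BPI: && \mbox{Every Boolean algebra has an ultrafilter.}\\
\LO: && \mbox{There is a linear ordering of the universe.}
\end{eqnarray*}
Both are stratified sentences. The familiar argument derives $\LO$ from $\BPI$, but
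it will cost only one line to verify $\LO$ directly.

\section{New Foundations and its counting axioms}

The simple theory of types, $\TST$, has sorts $0,1,2,\ldots$, a membership relation
between consecutive sorts, and the axioms of extensionality and comprehension.
$\TSTI$ adds that sort $0$ is infinite. A formula of set theory is
\emph{stratified} if it arises from a formula of $\TST$ by erasing the sorts. $\NF$
consists of extensionality and comprehension for stratified formulae. It proves
Infinity \cite{specker53}, so erasing sorts turns theorems of $\TSTI$ into theorems
of $\NF$.

In these theories natural numbers and ordinals are equivalence classes of finite sets
and of well-orderings. Replacing every element $a$ of a representative by $\{a\}$
defines the operation $T$, which raises the sort by one. In $\TSTI$ it is an
isomorphism between the natural numbers of consecutive sorts. A sentence of second
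order arithmetic can therefore be read at any sufficiently high sort, and it becomes
a stratified sentence of $\NF$.

Statements comparing $n$ with $Tn$ are not stratified. Rosser's \emph{axiom of
counting} and Forster's weakening of it are
$$\Count:\ \forall n\in\mathbb N\;(n=Tn),\qquad\qquad
  \Count_{\le}:\ \forall n\in\mathbb N\;(n\le Tn).$$
See \cite{forster} for these axioms and for the elementary properties of $T$.

\begin{deff}
Let $\ZZ$ be Zermelo set theory. By ``$V_\tau$ exists'' we mean that the ordinal
$\tau$ and the hierarchy $(V_\alpha)_{\alpha\le\tau}$ exist. Put
$$\begin{array}{ll}
\NF_0:=\NF, & \BB_0:=\TSTI,\\
\NF_1:=\NF+\Count_{\le},\qquad & \BB_1:=\ZZ+\{V_\tau\mbox{ exists}\mid\tau<\varepsilon_0\},\\
\NF_2:=\NF+\Count, & \BB_2:=\ZZ+\{V_{\omega_n}\mbox{ exists}\mid n<\omega\}.
\end{array}$$
A \emph{$0$-bound} is a positive numeral, a \emph{$1$-bound} is a notation for a
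positive ordinal below $\varepsilon_0$, and a \emph{$2$-bound} is a term $\omega_n$
with $n$ a numeral.
\end{deff}

\begin{deff}
$\ZFCm$ is $\mathbf{ZFC}$ without Power Set, formulated with Collection and the
well-ordering theorem. $\HH(\tau)$ is $\ZFCm$ plus the assertion that $\aleph_\tau$
exists and that, for all $\xi<\tau$, the power set of $\omega_\xi$ exists and has
size $\aleph_{\xi+1}$.
\end{deff}

\begin{thm}\label{main}
Let $j\in\{0,1,2\}$ and let $\Phi$ be a $\Pi^1_4$ sentence. The following are
equivalent:
\begin{itemize}
\item[(a)] $\NF_j+\BPI+\LO\vdash\Phi$;
\item[(b)] $\NF_j\vdash\Phi$;
\item[(c)] $\BB_j\vdash\Phi$;
\item[(d)] $\HH(\tau)\vdash\Phi$ for some $j$-bound $\tau$.
\end{itemize}
\end{thm}

The proof occupies the next three sections.

\begin{rem}
For $\NF$ alone, \cite[\S9]{hw} anticipates an upper bound at the level of $\TSTI$.
The point of the case $j=0$ is the presence of $\BPI$ and $\LO$. The use of the
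Erd\H os-Rado theorem in the case $j=2$ follows Jensen \cite{jensen}; see
\cite{holmes01} for the consequences of $\Count$ in $\NFU$.
\end{rem}

\section{Tangled types with prime ideals}

In this section $\lambda$ is an ordinal and we work in $\HH(\lambda+2)$. Put
$\mu:=\aleph_{\lambda+1}$. Then $\mu$ is regular, $\mu^{<\mu}=\mu$, and $\mu$ has a
power set. The letters $\alpha,\beta,\gamma$ range over ordinals below $\lambda$.

\begin{deff}\label{structure}
By recursion on $\alpha$, an \emph{$\alpha$-structure} $C$ consists of the following.
\begin{itemize}
\item[(i)] A linearly ordered set $X(C)$, the \emph{top} of $C$, and for each
$\beta<\alpha$ a $\beta$-structure $C_\beta$, called a \emph{component}. These are
pairwise disjoint and may be empty. Their points are the points of $C$.
\item[(ii)] If $\alpha>0$, a set of \emph{edges} $E(C)\subseteq X(C_0)\times X(C)$.
\item[(iii)] An assignment of \emph{records} to some of the points of
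$\bigcup_{\beta<\alpha}X(C_\beta)$. A record is a tuple $(\xi;c_1,\ldots,c_n)$, where
the \emph{label} $\xi$ is an ordinal below $\omega_\alpha$, $n<\omega$, and the
\emph{entries} $c_i$ are points of $C$ outside $X(C)$.
\end{itemize}
The orderings, edges and records of the components are also counted as orderings,
edges and records of $C$. A set of points is \emph{closed} if it contains the entries
of the records of all its members. We require that every point lie in a finite
closed set.
\end{deff}

The points of $C$ are partitioned into the \emph{sorts} $X(C)$, $X(C_\beta)$,
$X((C_\beta)_\gamma),\ldots$, which are indexed by the finite descending sequences of
ordinals below $\alpha$. Each sort is linearly ordered. Every point has at most one
record, and the points of $X(C)$ have none. Unions of closed sets are closed. A
\emph{substructure} is a closed set with the induced data, and an \emph{embedding}
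is an isomorphism onto a substructure. The following facts are immediate from the
definition.
\begin{itemize}
\item[(S1)] If two $\alpha$-structures intersect in a common substructure, their
union becomes an $\alpha$-structure, the \emph{amalgam}, when on each sort the two
orderings are extended to a linear ordering. No edges or records are added.
\item[(S2)] Up to isomorphism there are at most $\aleph_\alpha$ finite
$\alpha$-structures.
\item[(S3)] $C\setminus X(C)$ is closed in $C$. A closed subset of a component
$C_\gamma$ which avoids $X(C_\gamma)$ is closed in $C$.
\end{itemize}

An $\alpha$-structure $M$ is \emph{rich} if $|M|\le\mu$ and, whenever $C$ is a
substructure both of $M$ and of an $\alpha$-structure $D$ with $|D|<\mu$, some
embedding of $D$ into $M$ is the identity on $C$.

\begin{lem}\label{rich}
\begin{itemize}
\item[(i)] There is a rich $\alpha$-structure.
\item[(ii)] Any isomorphism between substructures of size $<\mu$ of two rich
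$\alpha$-structures extends to an isomorphism of the whole structures.
\item[(iii)] The components of a rich structure are rich.
\end{itemize}
\end{lem}
\prf (i) and (ii) are the usual arguments of Fra\"\i ss\'e and J\'onsson. Over a
structure of size $\le\mu$ there are, up to isomorphism, at most $\mu^{<\mu}=\mu$
pairs $C\subseteq D$ to consider. They can all be dealt with by iterating (S1), since
unions of chains of $\alpha$-structures are $\alpha$-structures. Repeat this $\mu$
times. The union is rich because $\mu$ is regular. For (ii), go back and forth for
$\mu$ steps, adding the finite closure of one point at each step.

(iii) Let $M$ be rich, and let $C$ be a substructure of $M_\gamma$ and of a
$\gamma$-structure $D$ of size $<\mu$. We may assume $D\cap M=C$. Let $C'$ be the
closure of $C$ in $M$, so that $|C'|<\mu$. In $C'$ replace the component $C'_\gamma$
by an amalgam of $C'_\gamma$ and $D$ over $C$, and add no further edges or records.
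The result $D'$ is an $\alpha$-structure. Indeed, if $F$ is a finite closed subset of
$D$, the union of $F$ with the closure of $F\cap C$ in $C'$ is finite and closed in
$D'$. Moreover $C'$ is a substructure of $D'$. An embedding of $D'$ into $M$ over $C'$
restricts to the required embedding of $D$ into $M_\gamma$. \qed

\medskip
Fix rich $\alpha$-structures $M^\alpha$ and put $G_\alpha:=\mathrm{Aut}(M^\alpha)$.
For $\beta<\alpha$ use Lemma \ref{rich} to fix an isomorphism $\iota_{\beta\alpha}$
from $M^\beta$ onto the component $(M^\alpha)_\beta$. Restriction to this component
gives a homomorphism
$$G_\alpha\to G_\beta,\qquad
  g\mapsto g_\beta:=\iota_{\beta\alpha}^{-1}\,g\,\iota_{\beta\alpha},$$
through which $G_\alpha$ acts on every $G_\beta$-set. These homomorphisms are not
required to commute with one another.

A finite set $S\subseteq M^\alpha$ \emph{supports} an element $u$ of a $G_\alpha$-set
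if every $g\in G_\alpha$ fixing $S$ pointwise fixes $u$. In that case $gu$ depends
only on $g{\restriction}S$. We call $u$ \emph{supported} if it has such a finite
support, which can always be taken closed.

Prime ideals will come from the following theorem of Evans, Hubi\v cka and
Ne\v set\v ril \cite[Theorem 1.3]{ehn}, whose proof is finitary. Let $\mathcal K$ be
a class of finite structures, in a language with relations and partial functions,
which is closed under substructures and free amalgams. Then the class of all members
of $\mathcal K$ equipped with arbitrary linear orderings has the \emph{Ramsey
property}: for all $A,B$ in this class and $m<\omega$ there is a $C$ in it such that,
for every $m$-colouring of the embeddings $A\to C$, there is an embedding $e:B\to C$
for which all $e\circ f$, with $f:A\to B$ an embedding, have the same colour.

\begin{lem}\label{fixed}
Let $W$ be a $G_\alpha$-set of size $\le\mu$ all of whose elements are supported. Let
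$Z\subseteq\mathcal P(W)$ be non-empty, $G_\alpha$-invariant and closed in the product
topology. Then some member of $Z$ is fixed by $G_\alpha$.
\end{lem}
\prf We first note that the finite $\alpha$-structures have the Ramsey property.
Forget their orderings. Represent sorts, and the labels and lengths of records, by
unary predicates, and represent entries by unary partial functions. This gives a class
$\mathcal K$ as above. Fix an ordering of the sorts. Then any finite $\alpha$-structures
$A,B$ become linearly ordered members of $\mathcal K$, with the same embeddings as
before. Take $C$ from the cited theorem and retain its ordering only within each sort.

By compactness of $Z$ it suffices, given $w_1,\ldots,w_l\in W$ and
$h_1,\ldots,h_m\in G_\alpha$, to find $U\in Z$ with
\begin{equation}\label{approx}
w_i\in U\ \Leftrightarrow\ h_jw_i\in U\qquad(i\le l,\ j\le m).
\end{equation}
Let $A$ be a finite closed support for all the $w_i$, and put
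$B:=A\cup h_1A\cup\ldots\cup h_mA$. Pick $U_0\in Z$. Every embedding $f:A\to M^\alpha$
extends to some $\hat f\in G_\alpha$, and $\hat fw_i$ depends only on $f$. Give $f$ the
colour $\{i\mid\hat fw_i\in U_0\}$.

A Ramsey witness $C$ for $A$, $B$ and $2^l$ colours embeds into $M^\alpha$. So there is
an embedding $e:B\to M^\alpha$ such that all $e\circ f$ with $f:A\to B$ have one
colour. Extend $e$ to $g\in G_\alpha$. Comparing the inclusion $A\subseteq B$ with
$h_j{\restriction}A$ gives $gw_i\in U_0\Leftrightarrow gh_jw_i\in U_0$. Thus
$U:=g^{-1}U_0$ satisfies (\ref{approx}). \qed

\begin{deff}
For a $G_\alpha$-set $D$ let $\mathcal P_\alpha(D)$ be the $G_\alpha$-set of supported
subsets of $D$. Put
$$D_0:=X(M^0),\qquad D_\alpha:=\mathcal P_\alpha(D_0)\quad(\alpha>0).$$
\end{deff}

Thus $D_\alpha$ is a $G_\alpha$-set whose elements are supported. There is a
$G_\alpha$-equivariant injection $s_\alpha:X(M^\alpha)\to D_\alpha$. For $\alpha=0$ it
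is the identity, and for $\alpha>0$ it is
$$s_\alpha(x):=\{y\in D_0\mid(\iota_{0\alpha}y,x)\in E(M^\alpha)\}.$$
This set is supported by $\{x\}$. If $x\ne x'$, richness provides a point joined to $x$
but not to $x'$, so $s_\alpha$ is injective. In particular $D_\alpha$ is infinite.

\begin{lem}\label{bijection}
$|D_\alpha|\le\mu$, and for every $\beta<\alpha$ there is a $G_\alpha$-equivariant
bijection $e_{\beta\alpha}:D_\alpha\to\mathcal P_\alpha(D_\beta)$.
\end{lem}
\prf For any $\beta<\lambda$, call $(\vec c,y)$ a \emph{$\beta$-presentation} if
$\vec c$ is a finite tuple of points of $M^\beta$ which supports $y\in D_\beta$. By
Lemma \ref{rich}(ii) and (S2), $G_\beta$ has at most $\aleph_\beta$ orbits on finite
tuples. Hence the stabilizer of a tuple has at most $\aleph_\beta$ orbits on points,
and so a tuple supports at most $2^{\aleph_\beta}=\aleph_{\beta+1}$ elements of
$D_\beta$. It follows that $|D_\beta|\le\mu$, and that the $G_\beta$-orbits of
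$\beta$-presentations can be listed, with repetitions, as
$(O^\beta_\xi)_{\xi<\omega_{\beta+1}}$. If $(\vec c,y)$ and $(\vec c,y')$ lie in the
same orbit then $y=y'$, because $\vec c$ supports $y$.

Now let $\beta,\gamma<\alpha$ be arbitrary. Define a partial function $q$ from
$D_\gamma$ to $D_\beta$ as follows. Put $q(s_\gamma(x))=y$ if the point
$\iota_{\gamma\alpha}x$ of $M^\alpha$ has a record
$(\xi;\iota_{\beta\alpha}\vec c\,)$ with $\xi<\omega_{\beta+1}$ and
$(\vec c,y)\in O^\beta_\xi$. This is well defined by the last observation. It is
$G_\alpha$-equivariant, since automorphisms preserve records and $O^\beta_\xi$ is
$G_\beta$-invariant.

The function $q$ is onto. Given $y\in D_\beta$, choose $\vec c$ and $\xi$ with
$(\vec c,y)\in O^\beta_\xi$. Since $\omega_{\beta+1}\le\omega_\alpha$, the tuple
$(\xi;\iota_{\beta\alpha}\vec c\,)$ is a permissible record. Extend the closure of
$\iota_{\beta\alpha}\vec c$ by one new point, placed in the top of the component of
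index $\gamma$ and carrying this record. By richness such a point exists in $M^\alpha$.

Consequently $Y\mapsto q^{-1}[Y]$ is an equivariant injection of
$\mathcal P_\alpha(D_\beta)$ into $\mathcal P_\alpha(D_\gamma)$. We thus have
equivariant injections in both directions between $\mathcal P_\alpha(D_\beta)$ and
$\mathcal P_\alpha(D_0)=D_\alpha$. The Cantor-Bernstein bijection obtained from them is
equivariant. \qed

\begin{deff}
Fix bijections $e_{\beta\alpha}$ as in Lemma \ref{bijection}. For
$\alpha_0<\ldots<\alpha_n<\lambda$ let $\mathfrak D(\alpha_0,\ldots,\alpha_n)$ be the
type structure whose sort $i$ is $D_{\alpha_i}$, and in which $y\in D_{\alpha_i}$ is a
member of $x\in D_{\alpha_{i+1}}$ iff $y\in e_{\alpha_i\alpha_{i+1}}(x)$.
\end{deff}

For $m\le n$, the group $G_{\alpha_m}$ acts on the sorts $i\le m$ through the
homomorphisms $G_{\alpha_m}\to G_{\alpha_{m-1}}\to\ldots\to G_{\alpha_i}$. This action
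preserves membership, and all objects of these sorts are supported. The next lemma
says that the higher groups produce no new supported subsets of a lower sort.

\begin{lem}\label{descent}
Let $i<n$. Every subset of $D_{\alpha_i}$ that is supported under $G_{\alpha_n}$ is the
extension of an object of sort $i+1$ in $\mathfrak D(\alpha_0,\ldots,\alpha_n)$.
\end{lem}
\prf The extensions are exactly the sets supported under $G_{\alpha_{i+1}}$. So it is
enough to show, for $i<m<n$, that a set $Y\subseteq D_{\alpha_i}$ supported under
$G_{\alpha_{m+1}}$ is supported under $G_{\alpha_m}$. Write $\alpha:=\alpha_{m+1}$ and
$\gamma:=\alpha_m$, and note that $\gamma>0$. Identify $M^\gamma$ with
$(M^\alpha)_\gamma$. Let $S\subseteq M^\alpha$ be a finite closed support of $Y$. We
claim that $S\cap M^\gamma$ supports $Y$ under $G_\gamma$.

Let $g\in G_\gamma$ fix $S\cap M^\gamma$ pointwise, and let $y\in Y$. The action of
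$G_\gamma$ on $D_{\alpha_i}$ factors through $G_{\alpha_{m-1}}$, so $y$ has a finite
support inside a component of $M^\gamma$. Let $R$ be the closure of this support in
$M^\gamma$. By (S3), $R$ and $gR$ avoid $X(M^\gamma)$ and are closed in $M^\alpha$.
Consider
$$p:=\mathrm{id}_S\cup(g{\restriction}R).$$
On $(S\cup R)\cap M^\gamma$ this agrees with the bijection $g$ of $M^\gamma$, and
elsewhere it is the identity. So $p$ is a sort-preserving bijection from $S\cup R$ onto
$S\cup gR$.

It preserves records. For points of $S$ this holds because $S$ is closed. For points of
$R$ it holds because their records in $M^\alpha$ are their records in $M^\gamma$.

It also preserves orderings and edges, in both directions. The edges in $E(M^\alpha)$
touch only $X(M^\alpha)$ and the component of index $0$, whereas $\gamma>0$. So a point
of $M^\gamma$ is related by an edge or an ordering only to points of $M^\gamma$. Within
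$M^\gamma$ the map $p$ agrees with $g$, and outside it is the identity.

By Lemma \ref{rich}(ii), $p$ extends to some $h\in G_\alpha$. As $h$ fixes $S$
pointwise, $hY=Y$. As $h$ agrees with $g$ on $R$, we get $gy=hy\in Y$. Thus
$gY\subseteq Y$. The same applies to $g^{-1}$, which proves the claim. \qed

\begin{thm}\label{model}
$\mathfrak D(\alpha_0,\ldots,\alpha_n)$ satisfies all instances of extensionality,
comprehension, Infinity, $\BPI$ and $\LO$ that involve only the sorts $0,\ldots,n$.
Its natural numbers are standard, $T$ preserves their numerical values, and every set
of natural numbers is present.
\end{thm}
\prf Put $G:=G_{\alpha_n}$. Extensionality holds because the maps $e_{\beta\alpha}$ are
injective. Since $G$ acts by automorphisms, a set defined from parameters is supported
by the union of their supports. So comprehension follows from Lemma \ref{descent}.

All finite subsets of a sort are supported and hence present, and every sort is
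infinite. For each $k<\omega$ the collection of $k$-element subsets of a sort is
$G$-invariant, and so is any collection of such collections. This gives Infinity and
the assertions about natural numbers.

For $\LO$, apply Lemma \ref{fixed} to the set of linear orderings in
$\mathcal P(D_{\alpha_i}\times D_{\alpha_i})$. An invariant ordering yields an invariant
set of Kuratowski pairs, which is present by Lemma \ref{descent}.

For $\BPI$, let the object $r$ be a Boolean algebra in the sense of the structure, with
field contained in sort $i$. Then $r$ and its images under $G$ describe genuine Boolean
algebras. Let $W$ consist of the pairs $(r',b)$ with $r'$ in the $G$-orbit of $r$ and
$b$ in the field of $r'$. Let $Z$ consist of those $U\subseteq W$ for which every section
$U_{r'}:=\{b\mid(r',b)\in U\}$ is an ultrafilter of $r'$. Then $Z$ is closed and
invariant, and it is non-empty by the axiom of choice in the background. Lemma
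\ref{fixed} gives a $G$-fixed $U\in Z$. Any support of $r$ supports $U_r$, so this
ultrafilter is present by Lemma \ref{descent}. \qed

\section{Extracting explicit bounds from proofs}

We now determine how large $\lambda$ must be in order to interpret a given proof. The
first step is a version of Specker's ambiguity theorem \cite{specker62} that accommodates
the counting axioms. The use of Skolem hulls for this purpose follows
\cite{jensen} and \cite[\S2]{hw}.

Consider the typed language with a sort for every integer and an additional binary
relation $\lhd$ on each sort. Let $\varphi^+$ result from $\varphi$ by raising all sorts
by one. If $\psi(v)$ has just one free variable, let $\psi^*(v)$ say that $v$ is the
unique natural number satisfying $\psi$. The theory $\UU_0$ has the following axioms:
\begin{itemize}
\item[(U1)] at all sorts, extensionality, comprehension for formulae without $\lhd$,
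Infinity, $\BPI$ and $\LO$;
\item[(U2)] $\lhd$ linearly orders each sort, and every non-empty definable class has a
$\lhd$-least element, where $\lhd$ may occur in the definition;
\item[(U3)] $\varphi\leftrightarrow\varphi^+$ for every sentence $\varphi$.
\end{itemize}
$\UU_1$ has in addition, for every $\psi$, the axiom
\begin{itemize}
\item[(U4)] $\forall v\,\forall w\,[\,\psi^*(v)\wedge(\psi^*)^+(w)\to w\le Tv\,]$.
\end{itemize}
$\UU_2$ is like $\UU_1$, but with $w=Tv$ in (U4).

\begin{lem}\label{typed}
If $\NF_j+\BPI+\LO$ proves a stratified sentence, then $\UU_j$ proves its typed versions.
\end{lem}
\prf Take a model of $\UU_j$. By (U2) the elements definable without parameters form an
elementary substructure $\mathfrak N$. Let $\sigma$ send the element defined by $\psi$
to the element defined by $\psi^+$. By (U3), $\sigma$ is well defined and is an
automorphism of $\mathfrak N$ that shifts the sorts by one. It is onto because every
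formula has the form $\psi^+$.

On sort $0$ define $x\mathrel{\epsilon}y$ iff $x\in\sigma y$. By induction on formulae,
a stratified formula holds of $a_1,\ldots,a_l$ under $\epsilon$ iff its typed version,
with free variables of sorts $t_1,\ldots,t_l$, holds of
$\sigma^{t_1}a_1,\ldots,\sigma^{t_l}a_l$ in $\mathfrak N$. Hence $\epsilon$ gives a
model of $\NF+\BPI+\LO$.

In particular $n\le Tn$ holds under $\epsilon$ iff $\sigma n\le Tn$ holds in
$\mathfrak N$, and likewise for equality. Every natural number of $\mathfrak N$ is
definable, so (U4) yields the counting axiom of $\NF_j$. The given sentence therefore
holds under $\epsilon$, and its typed versions hold in the original model. Now apply
the completeness theorem. \qed

\medskip
Let $k\ge1$, and let $F$ map the increasing $k$-tuples from $\lambda$ to $r$-tuples of
natural numbers. Call $\alpha_0<\ldots<\alpha_k$ \emph{good} for $F$ if
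$$F(\alpha_1,\ldots,\alpha_k)\le F(\alpha_0,\ldots,\alpha_{k-1})$$
in every coordinate. To satisfy (U4) we shall need good tuples. With the inequality
reversed this is the subject of Friedman's adjacent Ramsey theory \cite{fp}. In the
present direction $\lambda=\omega$ does not suffice, and we obtain a bound from
infinitary proofs.

We use Gentzen's analysis of arithmetic in the following form (see
\cite[Chapters 6 and 7]{pohlers}). Let $\mathbf{PA}^*$ be Peano arithmetic with finitely
many new relation and function symbols, including a binary $\prec$ and a unary predicate
$P$, and with induction for all formulae. Write $\Prog(P)$ for
$\forall x\,(\forall y\prec x\,P(y)\to P(x))$. Suppose that $A$ is a sentence without $P$
and that
\begin{equation}\label{TI}
\mathbf{PA}^*\vdash A\wedge\Prog(P)\to\forall x\,P(x).
\end{equation}
Embedding and cut elimination compute from this proof an ordinal $\eta<\varepsilon_0$
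with the following property. For every interpretation on $\mathbb N$ of the symbols other
than $P$, each sequent $\neg A,\neg\Prog(P),P(\bar n)$ has a cut-free derivation of
height $\le\eta$ in $\omega$-logic, where the true $P$-free literals serve as axioms. If
$A$ is true and $\prec$ is a well-ordering, the boundedness lemma then shows that $\prec$
has order type at most $\omega^{\eta+1}$. Note that $\eta$ does not depend on the
interpretation.

\begin{lem}\label{epsilon}
From $k$ and $r$ one can compute $\lambda<\varepsilon_0$ such that, provably in $\ZFCm$,
every $F:[\lambda]^k\to\mathbb N^r$ has a good tuple.
\end{lem}
\prf Let $\mathbf{PA}^*$ have $k$-ary function symbols $F_1,\ldots,F_r$. Let $A$ say that
$\prec$ is a linear ordering and that for all $x_0\prec\ldots\prec x_k$ there is an
$l\le r$ with
\begin{equation}\label{bad}
F_l(x_0,\ldots,x_{k-1})<F_l(x_1,\ldots,x_k).
\end{equation}
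We verify (\ref{TI}). We may argue in $\mathbf{ACA}_0$ for this language, since that
theory is conservative over $\mathbf{PA}^*$ and proves Ramsey's theorem for each fixed
exponent \cite{simpson}.

Assume $A$, $\Prog(P)$ and $\exists x\,\neg P(x)$. By repeatedly taking the numerically
least smaller counterexample to $P$, we obtain an infinite $\prec$-descending sequence.
Colour each $(k+1)$-element set of its terms by the least $l$ satisfying (\ref{bad}).
Pass to a homogeneous subsequence $d_0\succ d_1\succ\ldots$, of colour $l$ say. Then the
natural numbers $F_l(d_{i+k-1},\ldots,d_i)$ decrease strictly with $i$, which is absurd.

Let $\eta$ be the ordinal computed from this proof and put $\lambda:=\omega^{\eta+2}$.
If some $F$ on $[\lambda]^k$ had no good tuple, a bijection between $\lambda$ and
$\mathbb N$ would give an interpretation in which $A$ is true and $\prec$ has order type
$\lambda>\omega^{\eta+1}$. \qed

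\begin{thm}\label{bound}
If $\NF_j+\BPI+\LO$ proves a sentence $\Phi$ of second order arithmetic, then one can
compute from the proof a $j$-bound $\tau$ such that $\HH(\tau)\vdash\Phi$.
\end{thm}
\prf By Lemma \ref{typed} we can find a derivation of a typed version of $\Phi$ in
$\UU_j$. After renumbering, it involves only the sorts $0,\ldots,k$, where $k\ge1$. By
enlarging $k$ we may assume that the finitely many $\varphi$ and $\psi^*$ that occur in
its instances of (U3) and (U4) involve only the sorts $0,\ldots,k-1$.

Argue in $\HH(\lambda+2)$, for a $\lambda$ to be specified below. Fix a well-ordering of
each $D_\alpha$ and use it to interpret $\lhd$. By Theorem \ref{model}, the instances of
(U1) and (U2) in the derivation hold in every $\mathfrak D(\alpha_0,\ldots,\alpha_k)$.

Define $F:[\lambda]^k\to\mathbb N^r$ by letting $F(\alpha_0,\ldots,\alpha_{k-1})$ list
the following data about $\mathfrak D(\alpha_0,\ldots,\alpha_{k-1})$:
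\begin{itemize}
\item for each of the sentences $\varphi$, its truth value $t\in\{0,1\}$ and also $1-t$;
\item for each of the formulae $\psi^*$, the numerical value of the object satisfying it,
or $0$ if there is none.
\end{itemize}
The number $r$ depends only on the derivation. In $\mathfrak D(\alpha_0,\ldots,\alpha_k)$
the formulae $\varphi$ and $\psi^*$ are evaluated in
$\mathfrak D(\alpha_0,\ldots,\alpha_{k-1})$, while $\varphi^+$ and $(\psi^*)^+$ are
evaluated as $\varphi$ and $\psi^*$ are in $\mathfrak D(\alpha_1,\ldots,\alpha_k)$.
Moreover $T$ preserves numerical values. Hence the required instances of (U3) and (U4)
hold for a tuple $\alpha_0<\ldots<\alpha_k$ chosen as follows.

If $j=0$, there are no instances of (U4) and $F$ has at most $2^r$ values. The finite
Ramsey theorem gives a numeral $\lambda$ for which there is a homogeneous set of size
$k+1$. Put $\tau:=\lambda+2$.

If $j=1$, take $\lambda$ from Lemma \ref{epsilon} and use a good tuple. Since both $t$ and
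$1-t$ are listed, goodness makes the truth values agree. Put $\tau:=\lambda+2$.

If $j=2$, take $\lambda:=\omega_k=\beth_{k-1}^+$. The Erd\H os-Rado theorem
$\beth_{k-1}^+\to(\aleph_1)^k_{\aleph_0}$ gives a homogeneous set of size $k+1$. Put
$\tau:=\omega_{k+1}$.

In each case $\HH(\tau)$ proves that some $\mathfrak D(\alpha_0,\ldots,\alpha_k)$
satisfies all the axioms used in the derivation, and hence satisfies $\Phi$. By Theorem
\ref{model} this structure is correct for second order arithmetic, so $\Phi$ holds. \qed

\section{Eliminating choice}

It remains to recover the $\Pi^1_4$ theorems of $\HH(\tau)$ in theories that have neither
choice nor Replacement. The next theorem adapts the argument of
\cite[\S3]{rathjen-choice}; compare also \cite{mathias}.

A well-ordering is \emph{initial} if it is not equinumerous with any of its proper initial
segments. It has \emph{type $\omega_\gamma$} if it is infinite and initial, and those of
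its proper initial segments that are infinite and initial are arranged in order type
$\gamma$.

\begin{thm}\label{lift}
Let $\tau$ be a $j$-bound and let $\Phi$ be a $\Pi^1_4$ sentence with
$\HH(\tau)\vdash\Phi$. Then $\TSTI$ and $\ZZ$ both prove: if there is a well-ordering of
type $\omega_{\tau+1}$, then $\Phi$.
\end{thm}
\prf Write $\Phi$ as $\forall x\exists y\forall u\exists v\,\theta$ with $\theta$
arithmetical. Fix $x\subseteq\mathbb N$ and a well-ordering $W$ of type
$\omega_{\tau+1}$. We speak of the initial segments of $W$ as ordinals. The hierarchy
$L[x]$ can be built along $W$ as a structure $L_W[x]$ of formal terms. This needs only
finitely many power sets of the field of $W$, and the canonical well-ordering and the
condensation lemma are available as usual \cite{mathias,rathjen-choice}.

Let $\kappa$ be the least ordinal with $\omega_\tau<\kappa\le\omega_{\tau+1}$ such that no
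function in $L_W[x]$ maps $\omega_\tau$ onto $\kappa$. Put $M:=L_\kappa[x]$. By
condensation, every non-empty set in $M$ is the image of $\omega_\tau$ under a function
in $M$.

If Collection failed in $M$, there would be a cofinal map $\omega_\tau\to\kappa$
definable over $M$. Combining it with the canonically least surjections from
$\omega_\tau$ onto its values would give a surjection $\omega_\tau\to\kappa$ definable
over $M$. For $\kappa=\omega_{\tau+1}$ this is impossible. For $\kappa<\omega_{\tau+1}$
the surjection would belong to $L_W[x]$, contrary to the choice of $\kappa$. So $M$
satisfies Collection. Separation follows by reflection to the levels of $M$, and
therefore $M\models\ZFCm$.

The ordinals $\omega_\xi$ with $\xi\le\tau$ are cardinals of $M$. By condensation again,
every infinite cardinal of $M$ below $\omega_\tau$ has a power set in $M$, whose size in
$M$ is the next cardinal. Thus $M\models\HH(\tau)$. When $\tau$ is a term $\omega_n$ we
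use here that $\omega_n^M\le\omega_n$.

Hence $M\models\Phi$, and there is $y\in M$ with
$M\models\forall u\exists v\,\theta(x,y,u,v)$. Now $M$ is a well-founded model of $\ZFCm$
containing all countable ordinals. By Shoenfield's absoluteness theorem, which needs no
choice (cf.\ \cite[VII.4]{simpson}), this $\Pi^1_2$ statement is true. As $x$ was
arbitrary, $\Phi$ holds. \qed

\medskip
In $\NF$, ``$\omega_\alpha$ exists'' means that there is a well-ordering of type
$\omega_\alpha$. The relation $\beta=\omega_\alpha$ is stratified, with $\alpha$ and
$\beta$ of the same sort. So the ordinals $\alpha$ for which $\omega_\alpha$ exists form a
set, and this set is an initial segment of the ordinals.

\begin{lem}\label{aleph}
$\NF$ proves: if $\alpha\le T\alpha$ for all ordinals $\alpha\le\gamma$, then
$\omega_\gamma$ exists.
\end{lem}
\prf Otherwise let $\delta\le\gamma$ be least such that $\omega_\delta$ does not exist.
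The operation $T$ maps the ordinals, preserving their order, onto the order types of
well-orderings of sets of singletons. These form an initial segment of the ordinals,
which is proper by the Burali-Forti argument. Let $\Theta$ be the least ordinal outside
it. Then $\Theta$ is infinite. It is also initial, since membership in the range of $T$
depends only on cardinality.

$T$ preserves and reflects the property of being an infinite initial ordinal, and
$T\omega_\alpha=\omega_{T\alpha}$. So the infinite initial ordinals below $\Theta$ are
exactly the $\omega_{T\alpha}$ with $\alpha<\delta$, that is, the $\omega_\beta$ with
$\beta<T\delta$. Thus $\Theta=\omega_{T\delta}$. Since $\omega_{T\delta}$ exists and
$\omega_\delta$ does not, $T\delta<\delta$. This contradicts the hypothesis. \qed

\begin{lem}\label{long}
If $\tau$ is a $j$-bound, then both $\NF_j$ and $\BB_j$ prove that there is a
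well-ordering of type $\omega_{\tau+1}$.
\end{lem}
\prf For $j=0$, finitely many applications of Hartogs' construction give such a
well-ordering at some sort of $\TSTI$, and hence in $\NF$.

For $\BB_1$ and $\BB_2$ we argue as in \cite[\S3]{rathjen-choice}. The Hartogs
well-ordering of $V_\alpha$ is initial, and its field is a subset of $V_{\alpha+4}$. So the
Hartogs well-orderings of the sets $V_{\omega+4\cdot\xi}$, for $\xi\le\tau+1$, are infinite,
initial and strictly increasing in length. The last has type at least $\omega_{\tau+1}$.
The necessary part of the hierarchy exists in $\BB_j$.

For $\NF_1$, put $\eta_0:=\omega$ and $\eta_{m+1}:=\omega^{\eta_m}$. Each $\eta_m$ provably
exists, as the order type of a well-ordering of $\mathbb N$. We show by induction on $m$,
in the metatheory, that
$$\NF_1\vdash\forall\alpha<\eta_m\;(\alpha\le T\alpha).$$
The case $m=0$ is $\Count_{\le}$. Let $\beta<\eta_{m+1}$ have Cantor normal form
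$\omega^{a(0)}+\ldots+\omega^{a(l-1)}$, where $a$ is a non-increasing sequence below
$\eta_m$. Since $T$ commutes with ordinal arithmetic, $T\beta$ has the normal form
$\omega^{a'(0)}+\ldots+\omega^{a'(Tl-1)}$, where $a'(Ti)=T(a(i))$. The sequence $a'$ is a
set, because its definition is stratified, and it is non-increasing. By $\Count_{\le}$ we
have $l\le Tl$, and $i\le Ti<Tl$ for $i<l$. Using the induction hypothesis we obtain
$$a'(i)\ \ge\ a'(Ti)\ =\ T(a(i))\ \ge\ a(i)\qquad(i<l).$$
Hence $T\beta\ge\beta$. Now choose $m$ with $\tau+1<\eta_m$ and apply Lemma \ref{aleph}.

For $\NF_2$, recall that a set is \emph{strongly cantorian} if the restriction of
$a\mapsto\{a\}$ to it is a set. $\Count$ implies that $\mathbb N$ is strongly cantorian.
The property passes to subsets and power sets, and $T$ fixes the order type of any
well-ordering of a strongly cantorian set \cite{forster}. Let $\tau$ be $\omega_n$. By
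Hartogs' construction, a subset of some finitely iterated power set of $\mathbb N$ has a
well-ordering of type $\omega_{n+1}$. So $T$ fixes all ordinals $\le\tau+1$, and Lemma
\ref{aleph} applies. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}}: (b) trivially implies (a), and (a) implies
(d) by Theorem \ref{bound}. By Theorem \ref{lift} and Lemma \ref{long}, (d) implies both
(b) and (c).

Finally assume (c). A proof in $\BB_0$ is sound for a finite part of the full type
structure over $\mathbb N$. A proof in $\BB_1$ or $\BB_2$ is sound for $V_{\rho+\omega}$,
where $\rho$ is a sufficiently large $j$-bound. These structures contain all reals. They
exist in $\HH(\tau)$ for a suitable $j$-bound $\tau$, since in that theory
$V_{\omega+\xi}$ exists and has size $\aleph_\xi$ for all $\xi\le\tau$. This gives (d). \qed

\begin{rem}\label{pra}
The only infinitary step in the metatheory is the use of the completeness theorem for a
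countable language in Lemma \ref{typed}. Theorem \ref{main} is therefore provable in
$\mathbf{WKL}_0$. As it is a $\Pi^0_2$ statement, it is also provable in primitive
recursive arithmetic.
\end{rem}

\section{On Jensen's theory $\NFU$ and related matters}

$\NFU$ is obtained from $\NF$ by allowing urelements. We take it to include Infinity.
McKenzie \cite{mckenzie} showed that, in the presence of choice, $\NFU+\Count$ proves the
consistency of $\NFU+\Count_{\le}$. The exact strength of the latter theory can now be
read off.

\begin{thm}
$\NFU+\Count_{\le}$, with or without the axiom of choice, proves the same $\Pi^1_4$
sentences as $\BB_1$.
\end{thm}
\prf The proofs of Theorem \ref{lift} and of Lemmas \ref{aleph} and \ref{long} are
unaffected by urelements. This gives the lower bound.

For the upper bound replace $\mathfrak D(\alpha_0,\ldots,\alpha_n)$ by Jensen's structure
\cite{jensen}. Its sort $i$ is $V_{\omega+\alpha_i}$. An object of sort $i+1$ is a set,
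with its true elements, if it is a subset of $V_{\omega+\alpha_i}$, and it is an urelement
otherwise. Every subset of sort $i$ is present at sort $i+1$. So comprehension, Infinity
and choice hold, and second order arithmetic is standard.

Add sethood predicates to the typed language, counting an occurrence at sort $i+1$ as
involving sort $i$ too. In (U1) restrict extensionality to sets and include choice. Then
Lemma \ref{typed} and Theorem \ref{bound} go through as before. \qed

\begin{rem}\label{unordered}
Suppose that the orderings are omitted from Definition \ref{structure}. Lemma \ref{fixed}
is lost, and with it $\BPI$ and $\LO$, but the rest of Section 3 is unchanged.

In the resulting structures $\LO$ fails at every sort $i$. Let $S$ be a finite closed
subset of $M^{\alpha_n}$, and consider the copy of $X(M^{\alpha_i})$ in $M^{\alpha_n}$
determined by the chain $\alpha_i<\ldots<\alpha_n$. By richness it contains two points
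outside $S$ which have no records and no edges to $S$. Some automorphism fixes $S$
pointwise and interchanges these points. It then interchanges their images under
$s_{\alpha_i}$. So $S$ supports no linear ordering of $D_{\alpha_i}$.

It follows that Theorem \ref{main} also holds with $\neg\LO$ in place of $\BPI+\LO$.
\end{rem}

Finite supports are essential to the proof of Lemma \ref{fixed}. We leave open whether
$\NF+\BPI$ is consistent with dependent choice.

\section{Some applications}

Taking $\Phi$ to be $0=1$ in Theorem \ref{main} and in Remark \ref{unordered} settles the
questions of the introduction.

\begin{cor}
If $\TSTI$ is consistent, then so is $\NF$ together with the prime ideal theorem and a
linear ordering of the universe. Both principles are then independent of $\NF$. The same
holds for $\NF+\Count_{\le}$ relative to $\BB_1$, and for $\NF+\Count$ relative to $\BB_2$.
\end{cor}

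The theorem also locates $\KPP$ among the extensions of $\NF$. By
\cite{rathjen-kpp,rathjen-choice}, $\KPP$ proves that $V_\tau$ exists for each $\tau$ below
the Bachmann-Howard ordinal, and $\KPP+\GAC$ is consistent relative to $\ZZ$ plus these
assertions.

\begin{cor}
$\KPP$ proves the consistency of $\NF+\Count_{\le}+\BPI$, and $\NF+\Count$ proves the
consistency of $\KPP+\GAC$. Moreover $\NF+\Count_{\le}+\BPI$, if consistent, does not prove
$\Count$.
\end{cor}
\prf In $\KPP$ the set $V_{\varepsilon_0+\omega}$ exists and is a model of $\BB_1$. The
first assertion follows by Remark \ref{pra}.

In $\BB_2$ the set $V_{\omega_1}$ is a model of $\ZZ$ in which $V_\tau$ exists for every
$\tau$ below the Bachmann-Howard ordinal. So $\BB_2$ proves the consistency of
$\KPP+\GAC$, and by Theorem \ref{main} so does $\NF_2$.

The same model satisfies $\BB_1$. Hence $\NF_2$ proves the consistency of $\NF_1+\BPI$, and
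the last assertion follows from G\"odel's second incompleteness theorem. \qed

\end{document}
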